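\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lpval}{\mathrm{val}^{\mathrm{LP}}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\DIHP}{\mathsf{DIHP}}
\newcommand{\gap}[2]{\mathsf{MaxCSP}(\calF)[#1,#2]}
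\newcommand{\E}{\mathop{\mathbb{E}}}
\renewcommand{\P}{\mathop{\mathbb{P}}}

\title{A Second-Moment Proof of the Space Lower Bounds\\ for Streaming CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-pass streaming algorithm for a constraint satisfaction problem (CSP) on $n$ variables reads the list of constraints $p$ times and estimates the largest fraction of them that can be satisfied. Fei, Minzer and Wang (\textit{arXiv, 2026}) proved that an algorithm which beats an integrality gap of the basic linear program must use
\begin{enumerate}
\item $\Omega(\sqrt n/p)$ bits of memory, and
\item $n\cdot 2^{-O(p)}$ bits of memory.
\end{enumerate}
We give a short, self-contained proof of both bounds, including the case of perfect completeness. It uses neither Fourier analysis nor hypercontractivity. The main observation is that a \emph{lower} bound on the likelihood ratio of a rectangle can be proved for each player separately. For a single player, it follows from a second-moment computation about balls in bins.
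\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How well a small-space streaming algorithm can approximate a constraint satisfaction problem is governed by a linear program. The strongest general lower bound of this kind is due to Fei, Minzer and Wang~\cite{FMW26b}. Its proof combines a decomposition of communication protocols with a long induction on the Fourier growth of products of functions. In this paper we prove the same theorem by an elementary argument, in which that induction is not needed.

\subsection{Streaming Algorithms and the Basic Linear Program}

\begin{definition}
Let $\Sigma$ be a finite alphabet, let $k\ge2$, and let $\calF$ be a family of predicates $\Sigma^k\to\{0,1\}$. An instance $\calI=(\calV,\calE)$ of $\mathrm{CSP}(\calF)$ has a set $\calV$ of variables and a list $\calE$ of constraints. A constraint $\sfe$ consists of a tuple $(\sfv_1,\dots,\sfv_k)$ of distinct variables and a predicate $f_\sfe\in\calF$. The value $\val_\calI$ is the largest fraction of constraints satisfied by an assignment $\calV\to\Sigma$.
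\end{definition}

The problem $\gap{c}{s}$ asks to tell instances of value at least $c$ from instances of value at most $s$, with success probability $2/3$. A \emph{$p$-pass algorithm with memory $S\ge1$} reads the constraints $p$ times in a fixed order. It keeps only $S$ bits from one constraint to the next, and its answer is read off its final state. Random bits are free.

A solution of the \emph{basic linear program} of $\calI$ consists of a distribution $\pi_\sfv$ on $\Sigma$ for each variable and a distribution $\mu_\sfe$ on $\Sigma^k$ for each constraint. The only requirement is that the marginals of $\mu_\sfe$ be $\pi_{\sfv_1},\dots,\pi_{\sfv_k}$, where $\sfv_1,\dots,\sfv_k$ are the variables of $\sfe$. The optimum is\footnote{For $k=1$ the program is exact, so there is no gap and nothing to prove.}
\[
\lpval_\calI=\max_{(\pi_\sfv),(\mu_\sfe)}\ \frac1{|\calE|}\sum_{\sfe\in\calE}\ \P_{\sigma\sim\mu_\sfe}[f_\sfe(\sigma)=1].
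\]

\paragraph{Earlier lower bounds.} For max-cut in one pass, Kapralov, Khanna and Sudan~\cite{KKS15} showed that beating the ratio $1/2$ takes $\Omega(\sqrt n)$ memory. Kapralov and Krachun~\cite{KK19} raised this to $\Omega(n)$ by tracking Fourier $\ell_1$-norms, and~\cite{CGS22} extended their method to a class of CSPs. For many passes, Fei, Minzer and Wang used global hypercontractivity to prove an $\Omega(n^{1/3}/p)$ bound, first for max-cut~\cite{FMW25} and then for every integrality gap of the basic linear program~\cite{FMW26a}. The theorem below came from merging these two lines of work.

\subsection{Main Result}

\begin{theorem}[{\cite[Theorem 1.2]{FMW26b}}]\label{thm:main}
Let $\calI$ be a nonempty instance of $\mathrm{CSP}(\calF)$ with $\val_\calI=s$ and $\lpval_\calI=c$, and let $\varepsilon\in(0,1)$. Consider the problem
\begin{enumerate}[label=(\arabic*)]
\item $\gap{c-\varepsilon}{s+\varepsilon}$ if $c<1$, or
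\item $\gap{1}{s+\varepsilon}$ if $c=1$.
\end{enumerate}
A $p$-pass algorithm that solves it on instances with $n$ variables needs
\[
\max\big\{\Omega_\varepsilon(\sqrt n/p),\ n\cdot\exp(-O_\varepsilon(p))\big\}
\]
bits of memory. The implied constants depend only on $\calI$ and $\varepsilon$.
\end{theorem}

The theorem is close to tight in general: $O_\varepsilon(\log n)$ passes and $O_\varepsilon(\sqrt n\log n)$ bits suffice for $\mathsf{MaxCut}[1,1-\varepsilon]$~\cite{FR26}. The case $p=1$ was proved independently by Singer, Tulsiani and Velusamy~\cite{STV26}, who also build on the Fourier-$\ell_1$ method of~\cite{KK19}. We know of no other proofs.

Our contribution is a new proof of Theorem~\ref{thm:main}. Beyond elementary probability, it uses only the Azuma--Hoeffding inequality. We do not treat the separate $\Omega(n/p)$ bounds that~\cite{FMW26b} obtains for special predicate families.

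\subsection{Technical Overview}

\subsubsection{The Hidden Partition Game}

We use a version of the distributional implicit hidden partition (DIHP) game of~\cite{KK19,FMW26a}. Each of $K=\Theta(D/\alpha)$ players privately holds a random matching of $\alpha n$ labeled edges. Here $D$ is a large constant, and $\alpha$ is a small constant chosen after $D$. In the no case the labels are pure noise. In the yes case they are correlated with a hidden assignment $x$.

\subsubsection{The Previous Approach}

The framework of~\cite{FMW25,FMW26a,FMW26b} cuts the rectangles of a protocol into pieces $R$ on which a few edges are \emph{exposed} and all other edges are pseudorandom. If the exposed edges form a forest, then the likelihood ratio of $R$ takes the form
\begin{equation}\label{eq:overview}
\frac{\calD_\yes(R)}{\calD_\no(R)}=\E_{x\sim\nu}\Big[\prod_{j=1}^K h_j(x)\Big].
\end{equation}
Here $\nu$ is the law of $x$ given the exposed edges, and $h_j\ge0$ accounts for the other edges of player $j$. As~\cite{FMW26b} points out, it is enough to bound \eqref{eq:overview} from below. That paper does so by conditioning on the matchings and multiplying in one factor at a time, while controlling the Fourier $\ell_1$-norm of the partial product at every level. This is the hard part of its proof (Sections 6.3--6.5 and 7 there).

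\subsubsection{Treating the Players Separately}

We never analyze the product. Since the $h_j$ are nonnegative,
\begin{equation}\label{eq:product}
\prod_{j=1}^K h_j\ \ge\ \prod_{j=1}^K\min\{h_j,1\}\ \ge\ 1-\sum_{j=1}^K|h_j-1|.
\end{equation}
So it suffices to show $\|h_j-1\|_{L^2(\nu)}\ll 1/K$ for each player. For this to be true, the average over the player's matching has to stay inside $h_j$, so we do not condition on the matchings.

The second moment of $h_j$ involves only two copies of one matching. The union of all $K$ matchings has large average degree, but the union of two has average degree $O(\alpha)$, and so a term-by-term estimate converges. The terms of $h_j$ that involve $d$ edges have total norm $O(\alpha)^d$. For $d\ge2$ this is already much smaller than $1/K$. For $d=1$ we gain a factor $\sqrt\alpha$ by asking that pseudorandom edges be at most $1+O(\alpha)$ times likelier than uniform ones; the earlier papers allow a factor of $2$. The total error in \eqref{eq:product} is then $K\cdot O(\alpha^{3/2})=O(D\sqrt\alpha)$.

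\subsubsection{Relation to Earlier Arguments}

The game, the reduction to streaming, the decomposition into exposed and pseudorandom edges, and the identity \eqref{eq:overview} are adapted from~\cite{FMW25,FMW26a,FMW26b}. We prove all of them in the form we need. The decomposition rests on the density-restoring partition from query-to-communication lifting~\cite{GLM16,GPW17}. The idea of measuring a forest by the sum of its squared component sizes is from~\cite{KK19}, and our bound on the growth of this quantity follows~\cite[Section 5.2]{FMW26b}. Second moments of likelihood ratios are a standard tool for planted problems; see for example~\cite{MNS15}.

What is new is the use of \eqref{eq:product} together with the one-player estimate (Lemma~\ref{lem:moment}). In addition, a telescoping argument (Lemma~\ref{lem:cycles}) lets a single decomposition lemma give both bounds of Theorem~\ref{thm:main}, where~\cite{FMW26b} uses two.

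\section{Preliminaries}

\subsection{General Notation}

\paragraph{Constants.} Fix the instance $\calI=(\calV,\calE)$ and an optimal solution $(\pi_\sfv),(\mu_\sfe)$ of its linear program. From now on, a constant hidden in $O(\cdot)$ depends on these data alone. In particular, it does not depend on the parameters $D,\alpha,n$ introduced below. We always assume that $\alpha$ is smaller than a suitable positive constant of the same kind.

\paragraph{Hypergraphs.} Hypergraphs are $k$-uniform and may have repeated edges, and $|H|$ is the number of edges of $H$. Paths and cycles are those of the vertex--edge incidence graph, so two copies of an edge form a cycle. A connected component is \emph{trivial} if it is a single vertex. The \emph{weight} of $H$ is
\[
\|H\|=\sum_{C\text{ nontrivial component of }H}|C|^2 .
\]

\paragraph{Concentration.} The Azuma--Hoeffding inequality~\cite{Hoe63,Azu67} states the following. Let $\xi_1,\dots,\xi_M$ be adapted to a filtration and take values in a fixed interval of length $2$. Then for all $\lambda>0$,
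\begin{equation}\label{eq:azuma}
\P\Big[\sum_{i=1}^M\big(\xi_i-\E[\xi_i\mid\text{past}]\big)\ge\lambda\Big]\le\exp\big(-\lambda^2/(2M)\big).
\end{equation}

\subsection{Local Densities}

For a constraint $\sfe$ on the variables $\sfv_1,\dots,\sfv_k$, let $\pi_\sfe=\pi_{\sfv_1}\otimes\dots\otimes\pi_{\sfv_k}$. The support of $\pi_\sfe$ contains that of $\mu_\sfe$, and on it we define $\rho_\sfe(\sigma)=\mu_\sfe(\sigma)/\pi_\sfe(\sigma)$. The marginal constraints of the linear program say that
\begin{equation}\label{eq:marginal}
\E_{\sigma\sim\pi_\sfe}[\rho_\sfe(\sigma)\mid\sigma_a]=1\qquad\text{for each }a\in[k].
\end{equation}
Fix $\theta\in(0,1/2]$ such that $\theta\rho_\sfe\le1$ for all $\sfe\in\calE$.

\section{From Communication to Streaming}

In this section we define the game, state the communication lower bound, and deduce Theorem~\ref{thm:main} from it. The parameters are positive integers $D$, $1/\alpha$ and $n$ such that $m=\alpha n$ is an integer.

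\subsection{Labeled Matchings}

The vertex set is $\calV\times[n]$, and $\{\sfv\}\times[n]$ is the \emph{cloud} of $\sfv$. Let $\pi$ be the product distribution on $\Sigma^{\calV\times[n]}$ in which each vertex of the cloud of $\sfv$ has law $\pi_\sfv$. Hidden assignments $x$ always range over the support of $\pi$.

Let $\sfe$ be a constraint on $\sfv_1,\dots,\sfv_k$. An \emph{edge of type $\sfe$} is a tuple $e=(v_1,\dots,v_k)$ with $v_a$ in the cloud of $\sfv_a$, and we write $x_{|e}=(x_{v_1},\dots,x_{v_k})$. A \emph{labeled edge} is a pair $z=(e,b)$ with $b\in\{0,1\}$; it remembers its type. A \emph{labeled matching} of type $\sfe$ is a sequence $y=(y_1,\dots,y_m)$ of vertex-disjoint labeled edges of that type. We use two reference distributions:
\begin{itemize}
\item $u_\sfe$ is the law of a uniformly random edge of type $\sfe$ with an independent $\mathrm{Bernoulli}(\theta)$ label;
\item $U_\sfe$ is the law of a uniformly random sequence of $m$ disjoint edges of type $\sfe$ with independent $\mathrm{Bernoulli}(\theta)$ labels.
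\end{itemize}

\subsection{The Communication Game}

\begin{definition}
The game $\DIHP(n,\alpha,D)$ has $D/\alpha$ players of each type $\sfe\in\calE$, so $K=|\calE|D/\alpha$ players in all. Each privately receives a labeled matching of their type.
\begin{itemize}
\item Under $\calD_\no$, the inputs are independent, and a player of type $\sfe$ receives a sample from $U_\sfe$.
\item Under $\calD_\yes$, the edges are drawn in the same way, and $x\sim\pi$ is drawn independently of them. Given these choices the labels are independent, and an edge $e$ of type $\sfe$ has label $1$ with probability $\theta\rho_\sfe(x_{|e})$.
\end{itemize}
\end{definition}

For a labeled edge $z=(e,b)$ of type $\sfe$, put
\[
\Delta_z(x)=\frac{b-\theta}{1-\theta}\cdot\big(\rho_\sfe(x_{|e})-1\big).
\]
Checking the cases $b=0$ and $b=1$ shows that $1+\Delta_z(x)$ is the probability of the label $b$ in the yes case, given $x$, divided by its probability in the no case. We also have
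\begin{equation}\label{eq:delta}
1+\Delta_z(x)\ge0,\qquad|\Delta_z(x)|\le1/\theta,\qquad\E_{z\sim u_\sfe}\Delta_z(x)=0 .
\end{equation}

A \emph{protocol} $\Pi$ is deterministic and has $r$ rounds. In each round one player, determined by the messages so far, broadcasts $S\ge1$ bits. The output is a bit determined by the messages. The \emph{cost} of $\Pi$ is $|\Pi|=rS$, and its \emph{advantage} is $\adv(\Pi)=|\calD_\yes(\Pi=1)-\calD_\no(\Pi=1)|$.

\begin{theorem}\label{thm:cc}
Fix $D$, and let $\alpha$ be sufficiently small in terms of $D$. If $\Pi$ is an $r$-round protocol for $\DIHP(n,\alpha,D)$ with
\[
|\Pi|\le\frac{\alpha^2}{100k}\cdot\max\big\{\sqrt n,\ (2k^2)^{-r}n\big\},
\]
then $\adv(\Pi)\le0.1$.
\end{theorem}

\subsection{The Reduction}

A joint input $Y$ of the players defines an instance $\calI_Y$ on the variables $\calV\times[n]$. For each edge $e$ with label $1$, it contains the constraint $(e,f_\sfe)$, where $\sfe$ is the type of $e$. The constraints are listed player by player.

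\begin{lemma}\label{lem:values}
Fix $D\ge16(\theta\varepsilon)^{-2}|\calV|\ln|\Sigma|$ and $\alpha\le\varepsilon/(2k)$. With probability $1-o(1)$ as $n\to\infty$, the instance $\calI_Y$ is nonempty and satisfies the following.
\begin{enumerate}[label=(\arabic*)]
\item If $Y\sim\calD_\yes$, its value is at least $c-\varepsilon$, and equals $1$ if $c=1$.
\item If $Y\sim\calD_\no$, its value is at most $s+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition on the edges of a player of type $\sfe$. They are disjoint, so the $m$ pairs $(x_{|e},b)$ are independent, and $\P[x_{|e}=\sigma,\ b=1]=\theta\mu_\sfe(\sigma)$. By the law of large numbers, with probability $1-o(1)$ the player contributes $(\theta+o(1))m$ constraints, of which $x$ satisfies a fraction $\P_{\sigma\sim\mu_\sfe}[f_\sfe(\sigma)=1]+o(1)$. The number of players is constant and is the same for every type, so $x$ satisfies a $c-o(1)$ fraction overall. If $c=1$, every $\mu_\sfe$ is supported on $f_\sfe^{-1}(1)$, and $x$ satisfies all constraints.

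(2) Fix $\tau\in\Sigma^{\calV\times[n]}$, and let $s_\sfe$ be the probability that $f_\sfe(\tau_{|e})=1$ for a uniform edge $e$ of type $\sfe$. Restricting $\tau$ to one random vertex per cloud gives an assignment for $\calI$ that satisfies $\sfe$ with probability $s_\sfe$. Hence the average of $s_\sfe$ over $\sfe\in\calE$ is at most $s$.

Reveal the $M=|\calE|Dn$ labeled edges one at a time. To a labeled edge $(e,b)$ of type $\sfe$ attach the variable $\xi=b\,(f_\sfe(\tau_{|e})-s-\varepsilon)$. Given the past, $e$ is a uniform edge conditioned on an event of probability at least $1-k\alpha$. Therefore $\E[\xi\mid\text{past}]\le\theta(s_\sfe+k\alpha-s-\varepsilon)$, and these bounds add up to at most $-\theta\varepsilon M/2$. By \eqref{eq:azuma}, the sum of the $\xi$'s is nonnegative with probability at most $\exp(-\theta^2\varepsilon^2M/8)$. By the choice of $D$, a union bound over the $|\Sigma|^{|\calV|n}$ assignments shows that, with probability $1-o(1)$, the sum is negative for every $\tau$. In that case $\calI_Y$ is nonempty and has value less than $s+\varepsilon$.
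\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:cc}]
Choose $D$ as in Lemma~\ref{lem:values}, and then choose $\alpha$ small enough for both that lemma and Theorem~\ref{thm:cc}. Since instances can be padded with unused variables, it suffices to consider instances with $|\calV|n$ variables, where $n$ is a large multiple of $1/\alpha$.

The players can run a $p$-pass algorithm with memory $S$ on $\calI_Y$ by taking turns and broadcasting its state. This takes $Kp$ rounds and costs $KpS$. By Lemma~\ref{lem:values}, some fixing of the random bits gives a protocol with advantage at least $1/3-o(1)$. Theorem~\ref{thm:cc} then yields
\[
S>\frac{\alpha^2}{100kKp}\cdot\max\big\{\sqrt n,\ (2k^2)^{-Kp}n\big\}.
\]
Since $K$ and $\alpha$ depend only on $\calI$ and $\varepsilon$, this is the claimed bound.
\end{proof}

\section{The Communication Lower Bound}

We derive Theorem~\ref{thm:cc} from two lemmas. The first says that a cheap protocol can be refined into rectangles most of which are ``good.'' The second says that a good rectangle is almost as likely in the yes case as in the no case.

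\subsection{Spread Sets}

Fix a player of type $\sfe$, and write $U=U_\sfe$ and $u=u_\sfe$. A \emph{subcube} $Z$ is a nonempty set of labeled matchings obtained by prescribing $y_i$ for some of the positions $i\in[m]$. Those positions are \emph{fixed}, the others are \emph{free}, and $\fix(Z)$ is the number of fixed positions. For a nonempty set $A$, we write $y\sim A$ for a sample from $U(\cdot\mid A)$.

\begin{definition}\label{def:spread}
Let $A$ be a nonempty subset of a subcube $Z$. The pair $(A,Z)$ is \emph{spread} if every subcube $Z'\subseteq Z$ satisfies
\[
U(Z'\mid A)\le e^{\alpha(\fix(Z')-\fix(Z))}\,U(Z'\mid Z).
\]
\end{definition}

Under $U$, given the edges in any other positions, an edge is uniform among at least $((1-\alpha)n)^k$ possibilities. So if $(A,Z)$ is spread and $J$ is a set of free positions, then for all labeled edges $(z_i)_{i\in J}$,
\begin{equation}\label{eq:spread}
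\P_{y\sim A}[\,y_i=z_i\text{ for all }i\in J\,]\le\kappa^{|J|}\prod_{i\in J}u(z_i),
\qquad\kappa:=\frac{e^\alpha}{(1-\alpha)^k}=1+O(\alpha)\le2.
\end{equation}
This is the only consequence of spreadness that we use.

\subsection{Good Rectangles}

\begin{definition}
A \emph{structured rectangle} is a product set $R=A_1\times\dots\times A_K$ of joint inputs, together with subcubes $Z_1,\dots,Z_K$ such that every pair $(A_j,Z_j)$ is spread. Its \emph{exposed hypergraph} $H$ has vertex set $\calV\times[n]$ and consists of the edges in the fixed positions of $Z_1,\dots,Z_K$. The rectangle is \emph{good} if $H$ is acyclic and $\|H\|\le\alpha n$.
\end{definition}

\subsection{Two Main Lemmas}

\begin{lemma}[Decomposition lemma]\label{lem:decomposition}
Let $\Pi$ be an $r$-round protocol. The space of joint inputs has a partition into structured rectangles such that the output of $\Pi$ is constant on each of them, and those that are not good have total $\calD_\no$-measure at most
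\[
O(D\alpha)+\min\left\{\frac{2k|\Pi|}{\alpha^{3/2}\sqrt n},\ \frac{2(2k^2)^r|\Pi|}{\alpha^2n}\right\}.
\]
\end{lemma}

\begin{lemma}[Discrepancy lemma]\label{lem:discrepancy}
Every good rectangle $R$ has $\calD_\yes(R)\ge\big(1-O(D\sqrt\alpha)\big)\calD_\no(R)$.
\end{lemma}

We prove them in Sections~\ref{sec:decomposition} and~\ref{sec:discrepancy}.

\begin{proof}[Proof of Theorem~\ref{thm:cc} assuming Lemmas~\ref{lem:decomposition} and~\ref{lem:discrepancy}]
Under the bound on $|\Pi|$, the minimum in Lemma~\ref{lem:decomposition} is at most $0.02$. For some output $o\in\{0,1\}$, the advantage equals the sum of $\calD_\no(R)-\calD_\yes(R)$ over the rectangles on which $\Pi$ outputs $o$. The good rectangles contribute at most $O(D\sqrt\alpha)$, and the others at most $O(D\alpha)+0.02$. For small $\alpha$ the total is at most $0.1$.
\end{proof}

\section{Decomposing a Protocol}\label{sec:decomposition}

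This section proves Lemma~\ref{lem:decomposition}. We first refine the protocol so that all its rectangles are structured. We then show that the exposed hypergraph gains weight slowly, and that it is unlikely to acquire a cycle while its weight is small.

\subsection{Restoring Spreadness}

For a nonempty subset $A$ of a subcube $Z$, define the potential
\[
\Phi(A,Z)=\alpha\cdot\fix(Z)+\ln\frac{U(Z)}{U(A)}\ \ge\ \alpha\cdot\fix(Z).
\]
Taking logarithms in Definition~\ref{def:spread}, we see that $(A,Z)$ is spread exactly when $\Phi(A\cap Z',Z')\ge\Phi(A,Z)$ for every subcube $Z'\subseteq Z$ that meets $A$. The next lemma is the density-restoring partition of~\cite{GPW17}, stated for matchings.

\begin{lemma}\label{lem:restore}
Let $B$ be a nonempty subset of a subcube $Z$. There are spread pairs $(A^{(a)},Z^{(a)})$ with $Z^{(a)}\subseteq Z$ such that the sets $A^{(a)}$ partition $B$ and
\[
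\sum_a U(A^{(a)}\mid B)\,\Phi(A^{(a)},Z^{(a)})\le\Phi(B,Z)+1 .
\]
\end{lemma}

\begin{proof}
Start with $B^{(1)}=B$. While $B^{(a)}$ is nonempty, choose a subcube $Z^{(a)}\subseteq Z$ that meets it and minimizes $\Phi(B^{(a)}\cap Z^{(a)},Z^{(a)})$. Set $A^{(a)}=B^{(a)}\cap Z^{(a)}$ and $B^{(a+1)}=B^{(a)}\setminus A^{(a)}$. By minimality, $(A^{(a)},Z^{(a)})$ is spread. Since $Z$ itself was a candidate,
\[
\Phi(A^{(a)},Z^{(a)})\le\Phi(B^{(a)},Z)=\Phi(B,Z)+\ln(1/\beta_a),\qquad\text{where }\beta_a=U(B^{(a)}\mid B).
\]
Finally, $U(A^{(a)}\mid B)=\beta_a-\beta_{a+1}$, and $\sum_a(\beta_a-\beta_{a+1})\ln(1/\beta_a)\le\int_0^1\ln(1/\beta)\,\mathrm d\beta=1$.
\end{proof}

We now build successively finer partitions $\calR_0,\dots,\calR_r$ into structured rectangles, so that the first $t$ messages are constant on each member of $\calR_t$. The only member of $\calR_0$ is the whole space, with no position fixed. Given a member of $\calR_t$, let $(A,Z)$ be the pair of the player who speaks next. Split $A$ according to that player's message, and split each part $B\subseteq Z$ again by Lemma~\ref{lem:restore}. The pairs of the other players do not change. The partition claimed in Lemma~\ref{lem:decomposition} is $\calR_r$.

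For the rest of this section, draw the joint input from $\calD_\no$. Let $R_t$ be the member of $\calR_t$ that contains it, let $H_t$ be its exposed hypergraph, and let $W_t=\|H_t\|$. Given $R_t$, which determines $R_0,\dots,R_{t-1}$, the input of player $j$ is distributed as $y\sim A_j$. The \emph{new} edges, those added in passing from $H_t$ to $H_{t+1}$, all belong to the speaker. They are pairwise disjoint, and their positions are free at time $t$.

The total potential $\sum_j\Phi(A_j,Z_j)$ starts at $0$. In each round, splitting by the message raises its expectation by the conditional entropy of the message, which is at most $S\ln2$. Lemma~\ref{lem:restore} adds at most $1$. As $S\ln2+1\le2S$, we obtain
\begin{equation}\label{eq:edges}
\E|H_r|\le2|\Pi|/\alpha .
\end{equation}

\subsection{The Growth of the Weight}

Let $P_t$ be the set of ordered pairs of vertices, possibly equal, that lie in a common nontrivial component of $H_t$. Then $|P_t|=W_t$ and $\emptyset=P_0\subseteq P_1\subseteq\cdots$.

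Say that a player \emph{links} a sequence of $\ell$ pairs of vertices at time $t$ if each pair consists of two different vertices, and there are $\ell$ distinct positions, free at time $t$, such that the player's edge in the $a$-th of these positions contains the $a$-th pair. A uniform edge contains two given vertices with probability at most $n^{-2}$. So by \eqref{eq:spread} and a union bound over the positions, for any fixed player and sequence,
\begin{equation}\label{eq:link}
\P[\text{the player links the sequence at time }t\mid R_t]\le(2m/n^2)^\ell=(2\alpha/n)^\ell .
\end{equation}

\begin{lemma}\label{lem:growth}
If $W_t\le\alpha n$, then $\E[W_{t+1}\mid R_t]\le2k^2W_t+k^2\,\E\big[|H_{t+1}|-|H_t|\ \big|\ R_t\big]$.
\end{lemma}

\begin{proof}
Call a vertex \emph{old} if it lies in an edge of $H_t$. Since the new edges are disjoint, a nontrivial component of $H_{t+1}$ with no old vertex is a single new edge. In any other nontrivial component, every new edge contains an old vertex, so at least a $1/k$ fraction of the vertices are old. Hence
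\[
W_{t+1}\le k^2\big(|H_{t+1}|-|H_t|\big)+k^2X,
\]
where $X$ counts the ordered pairs of old vertices that lie in a common component of $H_{t+1}$.

Join such a pair $(v,w)$ by a simple path in $H_{t+1}$, and cut the path at its $\ell\ge0$ new edges. Because the new edges are disjoint and $v,w$ are old, the endpoints of the pieces form pairs $(v_0,w_0),\dots,(v_\ell,w_\ell)\in P_t$, with $v_0=v$ and $w_\ell=w$. The speaker links $(w_0,v_1),\dots,(w_{\ell-1},v_\ell)$ at time $t$. By \eqref{eq:link},
\[
\E[X\mid R_t]\le\sum_{\ell\ge0}W_t^{\ell+1}(2\alpha/n)^\ell\le2W_t.\qedhere
\]
\end{proof}

\subsection{Cycles Are Rarely Exposed}

The next bound does not depend on the number of rounds. The reason is that we charge a cycle to the time at which it first becomes available, which may be long before it is exposed.

\begin{lemma}\label{lem:cycles}
$\P[H_r\text{ has a cycle and }W_r\le\alpha n]\le4K\alpha^2$.
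\end{lemma}

\begin{proof}
A \emph{ring at time $t$} is a sequence $(v_1,w_1),\dots,(v_\ell,w_\ell)\in P_t$, with $\ell\ge1$, such that some player links $(w_1,v_2),\dots,(w_{\ell-1},v_\ell),(w_\ell,v_1)$ at time $t$. Let $E_t$ be the event that some ring at time $t$ has $(v_1,w_1)\notin P_{t-1}$.

Suppose that $H_r$ has a cycle, and choose $t'$ such that $H_{t'}$ is acyclic and $H_{t'+1}$ is not. Cutting a cycle of $H_{t'+1}$ at its new edges gives a ring at time $t'$. Let $t\in[1,t']$ be the first time at which all pairs of this ring lie in $P_t$. Positions that are free at time $t'$ are also free at time $t$, so the same sequence is a ring at time $t$. After a cyclic shift, its first pair is not in $P_{t-1}$. Thus $E_t$ occurs.

Whenever $W_t\le\alpha n$, a union bound over players and sequences, using \eqref{eq:link}, gives
\[
\P[E_t\mid R_t]\le K\sum_{\ell\ge1}(W_t-W_{t-1})W_t^{\ell-1}(2\alpha/n)^\ell\le\frac{4K\alpha}{n}(W_t-W_{t-1}).
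\]
Since $W_t$ is nondecreasing, the probability in the lemma is at most
\[
\sum_{t=1}^r\P[E_t\text{ and }W_t\le\alpha n]
\le\frac{4K\alpha}{n}\,\E\Big[\sum_{t\ge1:\ W_t\le\alpha n}(W_t-W_{t-1})\Big]\le4K\alpha^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
As $4K\alpha^2=O(D\alpha)$, it remains to bound $\P[W_r>\alpha n]$ by each of the two terms in the minimum. First, $W_r\le(k|H_r|)^2$, so \eqref{eq:edges} and Markov's inequality give
\[
\P[W_r>\alpha n]\le\P\big[|H_r|>\sqrt{\alpha n}/k\big]\le\frac{2k|\Pi|}{\alpha^{3/2}\sqrt n}.
\]
Second, let $\overline W_t=\min\{W_t,\alpha n\}$. Lemma~\ref{lem:growth} gives
\[
\E\overline W_{t+1}\le2k^2\,\E\overline W_t+k^2\,\E\big[|H_{t+1}|-|H_t|\big],
\]
where on the event $W_t>\alpha n$ we simply use $\overline W_{t+1}=\overline W_t$. Iterating, $\E\overline W_r\le(2k^2)^r\,\E|H_r|$. By \eqref{eq:edges} and Markov's inequality, $\P[W_r>\alpha n]\le2(2k^2)^r|\Pi|/(\alpha^2n)$.
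\end{proof}

\section{The Discrepancy of a Good Rectangle}\label{sec:discrepancy}

In this section we reduce Lemma~\ref{lem:discrepancy} to an estimate about a single player, which is proved in Section~\ref{sec:moment}.

\subsection{Factoring the Likelihood Ratio}

Let $R=A_1\times\dots\times A_K$ be a good rectangle, with subcubes $Z_j$ and exposed hypergraph $H$. Given $x$, the inputs in the yes case are independent, and each input $y$ has density $\prod_{i=1}^m(1+\Delta_{y_i}(x))$ with respect to its law in the no case. Separating the fixed positions from the free ones, we get
\begin{equation}\label{eq:ratio}
\frac{\calD_\yes(R)}{\calD_\no(R)}=\E_{x\sim\pi}\Big[g(x)\prod_{j=1}^Kh_j(x)\Big],
\end{equation}
where the \emph{structured part} $g$ and the \emph{pseudorandom parts} $h_j$ are the nonnegative functions
\[
g(x)=\prod_{z\text{ exposed}}\big(1+\Delta_z(x)\big),\qquad
h_j(x)=\E_{y\sim A_j}\Big[\prod_{i\text{ free in }Z_j}\big(1+\Delta_{y_i}(x)\big)\Big].
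\]

\subsection{The Structured Part}

\begin{definition}
A probability distribution $\nu$ on assignments is an \emph{$H$-product} if the restrictions of $x\sim\nu$ to the components of $H$ (trivial ones included) are independent, and each single coordinate has the same law as under $\pi$.
\end{definition}

All the cancellation in our proof comes from the following observation.

\begin{lemma}\label{lem:cancel}
Let $\nu$ be an $H$-product, let $z=(e,b)$ be a labeled edge, and let $\psi$ be a function of $x$. Call a vertex of $e$ \emph{alone} if its component contains no other vertex of $e$ and no coordinate on which $\psi$ depends. If at least $k-1$ vertices of $e$ are alone, then $\E_\nu[\Delta_z\psi]=0$.
\end{lemma}

\begin{proof}
Choose $k-1$ such vertices, and condition on $x$ outside their components. This determines $\psi$ and the remaining coordinate of $x_{|e}$. The $k-1$ chosen coordinates are still independent and have the same laws as under $\pi$. By \eqref{eq:marginal}, the conditional expectation of $\Delta_z$ is $0$.
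\end{proof}

\begin{lemma}\label{lem:forest}
The measure $\nu(x)=g(x)\pi(x)$ is a probability distribution and an $H$-product.
\end{lemma}

\begin{proof}
Add the exposed edges one at a time, starting from $\pi$ and the hypergraph with no edges. Suppose that $\nu'$ is an $H'$-product and that the next labeled edge is $z=(e,b)$. Since $H$ is acyclic, the vertices of $e$ lie in $k$ different components of $H'$. So Lemma~\ref{lem:cancel} gives $\E_{\nu'}[\Delta_z\psi]=0$ for every $\psi$ that depends on at most one coordinate. Hence the nonnegative measure $(1+\Delta_z)\nu'$ has total mass $1$ and the same one-coordinate marginals as $\nu'$. It factors over the components of $H'+e$, because $\Delta_z$ depends only on the component that contains $e$.
\end{proof}

\subsection{The Pseudorandom Parts}

\begin{lemma}[Second-moment lemma]\label{lem:moment}
Let $H$ be a hypergraph on $\calV\times[n]$ with $\|H\|\le\alpha n$, and let $\nu$ be an $H$-product. Let $(A,Z)$ be a spread pair of any player, and let
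\[
h(x)=\E_{y\sim A}\Big[\prod_{i\text{ free in }Z}\big(1+\Delta_{y_i}(x)\big)\Big].
\]
Then $\|h-1\|_{L^2(\nu)}=O(\alpha^{3/2})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:discrepancy} assuming Lemma~\ref{lem:moment}]
Take $\nu$ from Lemma~\ref{lem:forest}. By \eqref{eq:ratio}, \eqref{eq:product} and the Cauchy--Schwarz inequality,
\[
\frac{\calD_\yes(R)}{\calD_\no(R)}=\E_{x\sim\nu}\Big[\prod_{j=1}^Kh_j(x)\Big]
\ge1-\sum_{j=1}^K\|h_j-1\|_{L^2(\nu)}\ge1-K\cdot O(\alpha^{3/2})=1-O(D\sqrt\alpha).\qedhere
\]
\end{proof}

\section{Proof of the Second-Moment Lemma}\label{sec:moment}

Fix $H,\nu,A,Z$ as in Lemma~\ref{lem:moment}. All edges in this section have the type $\sfe$ of the given player, $u=u_\sfe$, and $\|\cdot\|_2$ is the norm of $L^2(\nu)$. Expanding the product in the definition of $h$ gives
\begin{equation}\label{eq:expand}
h-1=\sum_{J\ne\emptyset}h_J,\qquad h_J(x)=\E_{y\sim A}\Big[\prod_{i\in J}\Delta_{y_i}(x)\Big],
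\end{equation}
where $J$ ranges over sets of free positions. We bound each $\|h_J\|_2$ and apply the triangle inequality.

\subsection{Tangled Edges}

A list of $\ell$ edges has $k\ell$ \emph{slots}, one for each occurrence of a vertex in an edge. A slot is \emph{crowded} if another slot lies in the same component of $H$. The list is \emph{tangled} if each of its edges has at least two crowded slots. If some edge has fewer, then Lemma~\ref{lem:cancel} applies to it, with $\psi$ the product of the $\Delta$'s of the other edges. Together with \eqref{eq:delta}, this gives
\begin{equation}\label{eq:tangled}
\big|\E\nolimits_\nu[\Delta_{z_1}\cdots\Delta_{z_\ell}]\big|\le\theta^{-\ell}\cdot\mathbf 1\{z_1,\dots,z_\ell\text{ is tangled}\}.
\end{equation}

When the edges are drawn independently from $u$, their slots are independent, and each slot falls in a component $C$ with probability at most $q_C:=|C|/n$. The assumption $\|H\|\le\alpha n$ gives
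\begin{equation}\label{eq:q}
\sum_{C\text{ nontrivial}}q_C^2\le\frac\alpha n,\qquad Q:=\sum_{\text{all }C}q_C^2\le\frac{|\calV|+1}{n}.
\end{equation}

The count in the next lemma is of the same kind as the count of singleton-free sets in~\cite[Section 6.4]{FMW26b}.

\begin{lemma}\label{lem:bins}
For $1\le d\le\alpha n$, a list of $2d$ independent samples from $u$ is tangled with probability at most $(O(d/n))^{2d}$.
\end{lemma}

\begin{proof}
Fix a set $T$ of $t\ge1$ slots. For every $\lambda>0$, the probability that no component contains exactly one slot of $T$ is at most
\[
\sum_{\substack{(t_C):\ \sum_C t_C=t\\ t_C\ne1\text{ for all }C}}t!\prod_C\frac{q_C^{t_C}}{t_C!}
\ \le\ \frac{t!}{\lambda^t}\prod_C\big(e^{\lambda q_C}-\lambda q_C\big)\ \le\ \frac{t^t}{\lambda^t}\,e^{\lambda^2Q}.
\]
The last step uses $e^w-w\le e^{w^2}$, which is clear for $w\ge1$ and follows from $e^w\le1+w+w^2$ for $0\le w\le1$. With $\lambda=\sqrt{t/Q}$, the bound becomes $(e^2tQ)^{t/2}$.

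In a tangled list, the set $T$ of all crowded slots has this property, and $4d\le|T|\le2kd$. By \eqref{eq:q} we have $2e^2kdQ=O(\alpha)$, which is at most $1$. A union bound over the at most $2^{2kd}$ choices of $T$ bounds the probability by $2^{2kd}(2e^2kdQ)^{2d}=(O(d/n))^{2d}$.
\end{proof}

\subsection{Terms with Several Edges}

\begin{lemma}\label{lem:high}
If $|J|=d\ge1$, then $\|h_J\|_2\le(O(d/n))^d$.
\end{lemma}

\begin{proof}
Let $y,y'\sim A$ be independent. By \eqref{eq:tangled} and \eqref{eq:spread},
\[
\|h_J\|_2^2=\E_{y,y'}\ \E\nolimits_\nu\Big[\prod_{i\in J}\Delta_{y_i}\Delta_{y'_i}\Big]
\le(\kappa/\theta)^{2d}\P_{z_1,\dots,z_{2d}\sim u}[z_1,\dots,z_{2d}\text{ is tangled}].
\]
Now apply Lemma~\ref{lem:bins}.
\end{proof}

\subsection{Terms with One Edge}

For $d=1$ we need to do better. This is the one place where we use that $\kappa$ is close to $1$.

\begin{lemma}\label{lem:low}
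For every free position $i$, we have $\|h_{\{i\}}\|_2=O(\sqrt\alpha/n)$.
\end{lemma}

\begin{proof}
Write the law of $y_i$, for $y\sim A$, as $(1+\phi)u$. Then $\E_u\phi=0$, and $-1\le\phi\le\kappa-1$ by \eqref{eq:spread}. It follows that $|\phi|\le1$ and $\E_u|\phi|=2\E_u\max\{\phi,0\}=O(\alpha)$. By \eqref{eq:delta}, $h_{\{i\}}=\E_{z\sim u}[\phi(z)\Delta_z]$. So \eqref{eq:tangled} gives
\[
\|h_{\{i\}}\|_2^2\le\theta^{-2}\E_{z,z'\sim u}\big[\,|\phi(z)|\cdot\mathbf 1\{z,z'\text{ is tangled}\}\big].
\]
A tangled list $z,z'$ falls in one of two cases.
\begin{enumerate}[label=(\arabic*)]
\item All crowded slots lie in trivial components. Then the two edges share at least two vertices. For any fixed $z$ this has probability at most $k^2/n^2$, so this case contributes at most $\E_u|\phi|\cdot k^2/n^2=O(\alpha/n^2)$ to the expectation.
\item Some crowded slot lies in a nontrivial component. Since at least four slots are crowded, either this component contains four slots, or another component contains two. In both situations there are two disjoint pairs of slots, the first inside one nontrivial component and the second inside one component. By \eqref{eq:q}, this has probability at most $(2k)^4\cdot(\alpha/n)\cdot Q=O(\alpha/n^2)$.
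\end{enumerate}
Hence $\|h_{\{i\}}\|_2^2=O(\alpha/n^2)$.
\end{proof}

\subsection{Summing the Terms}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
There are at most $\binom md\le(e\alpha n/d)^d$ sets $J$ of size $d$ in \eqref{eq:expand}. By Lemmas~\ref{lem:high} and~\ref{lem:low},
\[
\|h-1\|_2\le\alpha n\cdot O\Big(\frac{\sqrt\alpha}n\Big)+\sum_{d=2}^m\Big(\frac{e\alpha n}d\cdot O\Big(\frac dn\Big)\Big)^d
\le O(\alpha^{3/2})+\sum_{d\ge2}\big(O(\alpha)\big)^d=O(\alpha^{3/2}).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
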